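\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Small-ball probabilities of random signs in an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v_1,\dots,v_n$ be vectors in a normed space with hereditary discrepancy $D$, and let $\eps_i$ be independent uniform signs. We prove an Anderson inequality for $\sum\eps_iv_i$: if some ball of radius $t$ has probability $p$, then the centered ball of radius $(1+\eta)t+C_\eta D$ has probability at least $p^{1+\eta}$. It follows that, above the scale $D$, the number of low-discrepancy signings is governed by a volume. Under a doubling condition, and slightly above that scale, the Rademacher and Gaussian small-ball probabilities have asymptotically equal logarithms. As an application, the number of Littlewood polynomials of degree $n$ that are bounded by $5$ on $[-1,1]$ is
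\[
2^n\exp\Big(-\Big(\frac1{6\pi^2}+o(1)\Big)\log^3n\Big).
\]
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Littlewood polynomials to general norms}
Consider the random Littlewood polynomial $f_n(x)=\sum_{k=0}^n\eps_kx^k$, whose coefficients are independent uniform signs, and let $\nm{f_n}_\infty$ be its maximum modulus on $[-1,1]$. Salem and Zygmund \cite{SZ} and Erd\H{o}s \cite{Erd} asked for the almost sure lower envelope of $\nm{f_n}_\infty$. Letwin and Sawhney \cite{LS} found it in two steps. They proved that, for a Brownian motion $B$ and $\delta\downarrow0$,
\begin{equation}\label{eq:LS}
F(\delta):=\PP\Big(\sup_{t\ge0}\Big|\int_0^1e^{-st}\,dB_s\Big|\le\delta\Big)
=\exp\Big(-\Big(\frac2{3\pi^2}+o(1)\Big)\log^3\frac1\delta\Big),
\end{equation}
and they carried this estimate over to signs by the Koml\'os--Major--Tusn\'ady (KMT) coupling \cite{KMT}.

The second step points to a general difficulty. Gaussian small-ball theory \cite{KL93,LT} rests on convexity, beginning with Anderson's inequality \cite{And}: among balls of a given radius, the centered one is the most likely. This is false for signs, since the centered ball may contain no signed sum at all. A coupling avoids the problem only for special norms, and only while its failure probability is smaller than the probability being estimated. One would like to know, for an arbitrary norm, down to what radius random signs behave like continuous variables.

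We show that this radius is the hereditary discrepancy. Given vectors $v_1,\dots,v_n$ in a normed space, write $\nm x$ for the norm of $\sum_ix_iv_i$. This is an arbitrary seminorm on $\R^n$, and its \emph{hereditary discrepancy} is
\[
D=\max_{S\subset[n]}\ \min_{\chi\in\{-1,1\}^S}\nm\chi,
\]
where $\chi$ is extended by zero. Let $\eps$ be uniform on $\{-1,1\}^n$, let $U$ be uniform on $[-1,1]^n$, and let $g$ be a standard Gaussian vector.

\begin{theorem}\label{thm:main}
For every $\eta\in(0,1)$ there is a constant $C_\eta$ with the following property. Take any seminorm on any $\R^n$, any $z\in\R^n$ and any $t\ge0$, and put $t'=(1+\eta)t+C_\eta D$. Then
\begin{align}
\PP(\nm\eps\le t')&\ge\PP(\nm{\eps-z}\le t)^{1+\eta},\label{eq:anderson}\\
\PP(\nm\eps\le t')&\ge\PP(\nm U\le t/2)^{1+\eta},\label{eq:lower}\\
\PP(\nm U\le t')&\ge\PP(\nm{\eps-z}\le t)^{1+\eta}.\label{eq:upper}
\end{align}
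\end{theorem}

In particular, uniformly over all norms and dimensions, as $t/D\to\infty$,
\[
\PP\big(\nm U\le(\tfrac12-o(1))t\big)^{1+o(1)}\le\PP(\nm\eps\le t)\le\PP\big(\nm U\le(1+o(1))t\big)^{1-o(1)}.
\]
Thus the vertices of the cube inside a symmetric convex set are counted by volume, up to a factor $2$ in the radius. The additive term has the right order: taking $t=0$ and $z$ a vertex shows that any additive term for which \eqref{eq:anderson} holds for all subfamilies of the $v_i$ is at least $D$.

Under a regularity assumption on the Gaussian side alone, the factor in the radius disappears and we obtain an invariance principle.

\begin{theorem}\label{thm:inv}
For each $n$ take a seminorm on $\R^n$ and a radius $t>0$. Put $\varphi(s)=-\log\PP(\nm g\le s)$ and $m=\varphi(t)$. Suppose that, as $n\to\infty$,
\[
m\to\infty,\qquad \frac{t}{D\log(2+n/m)}\to\infty,\qquad \varphi(\kappa t)=O_\kappa(m)\quad\text{for each fixed }\kappa\in(0,1).
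\]
Then
\[
\log\PP(\nm\eps\le t)=(1+o(1))\log\PP(\nm g\le t).
\]
\end{theorem}

For the maximum modulus of the partial sums one has $D=1$ and $\varphi(t)\asymp n/t^2$ for $1\le t\le\sqrt n$. The hypotheses then say that $t\to\infty$ and $t=o(\sqrt n)$, which is the full range of Mogulskii's small deviation theorem \cite{Mog}.

Returning to polynomials, we determine the lower tail of $\nm{f_n}_\infty$ down to constant height.

\begin{theorem}\label{thm:poly}
If $M=M(n)$ satisfies $M\ge5$ and $M=o(\sqrt n)$, then
\[
\log\PP(\nm{f_n}_\infty\le M)=-\Big(\frac4{3\pi^2}+o(1)\Big)\log^3\frac{\sqrt n}M.
\]
\end{theorem}

The constant comes from \eqref{eq:LS}. The upper bound, and the whole statement for $M\ge\log^4n$, are accessible by the KMT coupling. The new part is the lower bound for small $M$.

The theorems of Banaszczyk \cite{Ban} and of Guo, Fang and Lu \cite{GFL} produce one good signing. Theorem~\ref{thm:main} converts any hereditary bound of this kind into a count.

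\begin{corollary}\label{cor:gauss}
For every $\eta\in(0,1)$ there is $C_\eta$ such that, for every seminorm and every $t>0$,
\[
\PP(\nm\eps\le2t+C_\eta D)\ge\PP(\nm g\le t)^{1+\eta}.
\]
If the columns of a real matrix $\mathsf A$ have Euclidean norm at most $1$ and its rows have Euclidean norms $\sigma_i$, then
\[
\PP(|\mathsf A\eps|_\infty\le2t+8C_\eta)\ge\prod_i\PP(\sigma_i|g_1|\le t)^{1+\eta}.
\]
\end{corollary}

The closest earlier result known to us is due to Akbas and Sra \cite{AS}, who prove small-ball lower bounds for Rademacher matrix series. In the setting of the last display they obtain $\exp(-C\sum_i\sigma_i^2/t^2)$. In Corollary~\ref{cor:gauss} a long row costs only about $\log(\sigma_i/t)$ in the exponent, and a short row costs $O(e^{-t^2/2\sigma_i^2})$. For structured systems of linear equations, Fourier analysis gives more precise counts \cite{BH,KLP}. A different discrete substitute for convexity, based on Hamming midpoints, is the Brunn--Minkowski inequality of Ollivier and Villani \cite{OV}. We do not know whether the exponent $1+\eta$ in Theorem~\ref{thm:main} can be replaced by $1$, or whether the logarithm in Theorem~\ref{thm:inv} is needed.

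\subsection{Notation and conventions}
We write $|x|_p$ for the $\ell^p$ norm and $B_p$ for its unit ball. Diameters refer to $\nm\cdot$. The uniform measure on $Q=\{-1,1\}^n$ is $\mu$, and $u$ always denotes a vector with law $\mu$. Implied constants are absolute unless a subscript indicates otherwise.

Shannon entropy is $H$, and $\KL(X\,|\,\nu)$ is the relative entropy of the law of $X$ with respect to $\nu$. If $X\in T$ almost surely, then $\nu(T)\ge e^{-\KL(X|\nu)}$. Let $I(b)$ be the relative entropy of a sign of mean $b$ with respect to a uniform sign. The function $I$ is convex on $[-1,1]$, and $b^2/2\le I(b)\le b^2$. We put $\psi(p)=p\log(e/p)$, which is increasing and concave on $[0,1]$. A variable with at most three values, one of which has probability at least $1-p$, has entropy at most $2\psi(p)$.

We use Anderson's inequality for $U$ and for Gaussian vectors. Kanter's theorem \cite{Kan} states that if one symmetric unimodal law on $\R$ gives every centered interval at least as much mass as another, then the same holds for their $n$th powers and symmetric convex sets. Since $2/5>(2\pi)^{-1/2}$, it gives
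\begin{equation}\label{eq:kanter}
\PP(\nm g\le t)\le\PP(\nm U\le4t/5).
\end{equation}
Also, $2U$ has the law of $\eps+U$ with independent summands, and so
\begin{equation}\label{eq:half}
\PP(\nm U\le t/2)\le\sup_z\PP(\nm{\eps-z}\le t).
\end{equation}
For Sudakov's minoration, the comparison of Rademacher and Gaussian averages, and the concentration of Gaussian and Rademacher suprema, see \cite{LT}.

\subsection{Overview of the proof}
Let $A\subset Q$ have diameter at most $2t$ and measure $e^{-m}$. For \eqref{eq:anderson} we must construct a random vertex of norm about $t$ and relative entropy about $m$. Since $m$ may be far smaller than $n$, we cannot afford a fixed loss in each coordinate.

We work with maps of the form $Y_j(a)=d_j(a_{<j})+\alpha_j(a_{<j})a_j$ that send $[-1,1]^n$ into a small ball. If $|d_j|\le1$ and $\alpha_j\ge1+|d_j|$, then a centered choice of $a_j\in[-1,1]$ makes $Y_j$ a sign of mean $d_j$, at entropy cost $I(d_j)$. If $\alpha_j$ is too small, we leave the coordinate fractional and round it at the end.

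A Knothe-type coupling, as in \cite{Tal}, gives such a map with total cost $m$, but its coefficients $\alpha_j$ are at most $1$. The main construction is a second map, in which $\alpha_j$ is typically as large as we like, while $|d_j|\le1$ everywhere and the cost is $O(m)$. After mixing in a small multiple of it, the inputs can be kept in a strictly smaller cube. Hypercontractivity then shows that a coordinate of small cost $\ell$ stays fractional with probability $O(\ell^{1+\theta})$, which is negligible in total. The $O_\eta(m)$ coordinates of large cost are handled using hereditary discrepancy.

The use of two-sided freedom to complete a bounded displacement to a sign comes from Banaszczyk \cite{Ban} and from the proofs of the Koml\'os conjecture \cite{GFL,KL}. Steps that preserve a given law were used for balancing by Liu, Sah and Sawhney \cite{LSS}; see also the account of work of Smirnov and Vershynin in \cite[Section~1.2]{GFL}.

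For Theorem~\ref{thm:inv}, a Lindeberg argument in the style of Chatterjee \cite{Cha}, together with covering arguments in the style of Kuelbs and Li \cite{KL93}, compares the most likely balls for $\eps$ and for $g$. Inequality \eqref{eq:anderson} then moves the center to the origin.

\section{Rounding and triangular maps}

\subsection{Preparatory steps}
The first lemma is the rounding theorem of Lov\'asz, Spencer and Vesztergombi \cite{LSV}, in its well-known unbiased form.

\begin{lemma}\label{lem:round}
Let $x\in\R^n$ and $R>0$. There is a random vector $y$ with $y_j\in\{R\lfloor x_j/R\rfloor,R\lceil x_j/R\rceil\}$ for all $j$, such that $\E y=x$ and $\nm{y-x}\le RD$ almost surely.
\end{lemma}
\begin{proof}
By scaling take $R=1$. Suppose that $x\in2^{-k}\Z^n$ with $k\ge1$. Let $S$ be the set of $j$ for which $2^kx_j$ is odd, and choose $\chi\in\{-1,1\}^S$ with $\nm\chi\le D$. Adding $\pm2^{-k}\chi$ with a uniform sign gives a point of $2^{1-k}\Z^n$ with mean $x$, and no coordinate crosses an integer. Iterating, we reach $\Z^n$ with total error at most $D\sum_{i\ge1}2^{-i}=D$. For general $x$, approximate by dyadic points of the box $\prod_j[\lfloor x_j\rfloor,\lceil x_j\rceil]$ and take a subsequential limit of the resulting laws on its vertices.
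\end{proof}

For each $x$ the admissible laws form a polytope. Choosing its point of least Euclidean norm makes the choice measurable, so the lemma also applies to random $x$.

Let $\Delta(N,\kappa)$ be the least $s$ such that, for every $S\subset[n]$ with $|S|\le N$, some subset of $\{-1,1\}^S$ of density at least $e^{-\kappa}$ has diameter at most $s$.

\begin{lemma}\label{lem:delta}
For $C\ge1$ and $m>0$ we have $\Delta(Cm,m/C)=O_C(D)$.
\end{lemma}
\begin{proof}
Choose $R\ge1$ with $2C\psi(1/R)\le1/C$, and let $|S|\le Cm$. Round a uniform point of $\{-1,1\}^S$ to a point $y\in R\Z^S$ by Lemma~\ref{lem:round}. Each $y_j$ lies in $\{0,\pm R\}$ and is nonzero with probability $1/R$. Hence $H(y)\le m/C$, and some value $y_0$ has probability at least $e^{-m/C}$. The vertices within distance $RD$ of $y_0$ have density at least $e^{-m/C}$ and diameter at most $2RD$.
\end{proof}

We identify a function on $Q$ with its multi-affine extension to $[-1,1]^n$. Values of the extension are averages of values at vertices, so convex constraints that hold on $Q$ hold on the solid cube. Call $Y\colon[-1,1]^n\to\R^n$ a \emph{triangular map} if
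\[
Y_j(a)=d_j(a)+\alpha_j(a)a_j,
\]
where $d_j$ and $\alpha_j$ are multi-affine functions of $a_1,\dots,a_{j-1}$ with $|d_j|\le1$ and $\alpha_j\ge0$. Convex combinations of triangular maps are triangular.

\begin{lemma}\label{lem:mart}
Let $\theta>0$, let $a_1,\dots,a_n$ be martingale differences with $|a_j|\le\rho:=1/(1+\theta)$, and let $f$ be multi-affine.
\begin{enumerate}
\item[(i)] If $\Psi$ is convex on $f([-1,1]^n)$, then $\E\Psi(f(a))\le\E\Psi(f(u))$.
\item[(ii)] If $\E f(u)^2\le\ell\le1$, then $\PP(|f(a)|>1)\le\ell^{1+\theta}$.
\item[(iii)] If $\E f(u)=0$ and every $a_j$ has conditional variance at most $\sigma^2\le1$, then $\E f(a)^2\le\sigma^2\E f(u)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Psi\circ f$ is convex in each variable, and a centered variable in $[-\rho,\rho]$ is dominated by $\rho u_j$ in the convex order. Take $u$ independent of $a$ and replace $a_n,a_{n-1},\dots,a_1$ in this order. This gives $\E\Psi(f(a))\le\E\Psi(f(\rho u))$, and the same argument with $1$ in place of $\rho$ gives (i).

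Let $q=1+\rho^{-2}\ge2+2\theta$. Bonami's inequality \cite{Bon} states that $\E|f(\rho u)|^q\le(\E f(u)^2)^{q/2}$. Taking $\Psi=|\cdot|^q$ and using Markov's inequality gives (ii).

For (iii), write $f=f_0+a_nf_1$, where $f_0,f_1$ do not depend on $a_n$. Then $\E f(a)^2\le\E f_0(a)^2+\sigma^2\E f_1(a)^2$. By induction $\E f(a)^2\le\sum_S\sigma^{2|S|}\widehat f(S)^2$, where the $\widehat f(S)$ are the coefficients of $f$. Since $\widehat f(\emptyset)=0$, the claim follows.
\end{proof}

\subsection{A map with the optimal entropy cost}

\begin{lemma}\label{lem:first}
Let $A\subset Q$ satisfy $\mu(A)\ge e^{-m}$ and $\diam A\le2t$. There is a triangular map with $\nm Y\le t$ everywhere such that, with $\beta_j=1-\alpha_j$,
\[
|d_j|\le\beta_j,\qquad\E d_j(u)=0,\qquad\sum_j\E I(d_j(u))\le m,\qquad\sum_j\E\beta_j(u)^2\le2m.
\]
\end{lemma}
\begin{proof}
Let $X$ be uniform on $A$ and put $b_j=\E[X_j\mid X_{<j}]$. By the chain rule, $\sum_j\E I(b_j)\le m$. Generate $X$ by $X_j=\sgn(\omega_j+b_j)$, where the $\omega_j$ are independent and uniform on $[-1,1]$, and set $u_j=\sgn\omega_j$. Then
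\[
\E[X_j\mid\omega_{<j},u_j]=b_j+(1-|b_j|)u_j.
\]
So $Y^A(u)=\E[X\mid u]$ is a triangular map into $\conv A$, with $d_j=\E[b_j\mid u]$ and $\beta_j=\E[|b_j|\mid u]$. The three inequalities for $Y^A$ follow from Jensen's inequality and $b^2\le2I(b)$.

Now take $Y=(Y^A+Y^{-A})/2$. The three inequalities persist by convexity. The values of $Y$ lie in $(\conv A-\conv A)/2$, so $\nm Y\le t$. Finally, the barycenters of $A$ and $-A$ cancel, so $\E d_j(u)=\E Y_j(u)=0$.
\end{proof}

\subsection{A map with large diagonal coefficients}

\begin{lemma}\label{lem:wide}
For every $\Lambda\ge1$ there are constants $\lambda\ge\Lambda$ and $C$ with the following property. If $A\subset Q$ and $\mu(A)\ge e^{-m}$, then there is a triangular map with $\nm Y\le C\diam A$ everywhere and
\[
\sum_j\E\big[d_j(u)^2+(\alpha_j(u)-\lambda)^2\big]\le Cm.
\]
\end{lemma}
\begin{proof}
We smooth a sum of samples from $A$ one coordinate at a time. We then undo the smoothing, inserting long jumps that do not change the law.

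\emph{Smoothing.} Let $k$ be a large even integer and $L=k^4$. Let $b$ be the law of a sum of $L$ uniform signs, on $V=\{-L,-L+2,\dots,L\}$. Let $P$ be the Markov kernel on $V$ obtained by resampling one of the $L$ signs, chosen at random. It is reversible with respect to $b$, and its steps have length at most $2$. For every law $p$ on $V$,
\begin{equation}\label{eq:han}
\KL(pP\,|\,b)\le(1-1/L)\KL(p\,|\,b).
\end{equation}
Indeed, lift $p$ to an exchangeable vector $\omega\in\{-1,1\}^L$, so that $\KL(p\,|\,b)=L\log2-H(\omega)$. By concavity of entropy and Han's inequality, the resampled vector has entropy at least $\log2+(1-1/L)H(\omega)$.

Let $\pi_n$ be the law on $V^n$ of a sum of $L$ independent uniform points of $A$. Then $\KL(\pi_n\,|\,b^{\otimes n})\le Lm$. For $j=n,\dots,1$, obtain $\pi_{j-1}$ from $\pi_j$ by applying $P$ in coordinate $j$. Let $p_j$ be the conditional law under $\pi_j$ of coordinate $j$, viewed as a function of the other coordinates. Under $\pi_{j-1}$ those coordinates have the same law, and the conditional law is $p_jP$. By \eqref{eq:han} and the chain rule, step $j$ lowers the relative entropy by at least $L^{-1}\E\KL(p_j\,|\,b)$. Summing and using Pinsker's inequality,
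\begin{equation}\label{eq:flat}
\sum_j\E|p_j-b|_1^2\le2L^2m.
\end{equation}

\emph{Jumps.} By Stirling's formula there is an absolute $c_0>0$ with $b(v)\ge c_0/k^2$ for all even $|v|\le2k^2$. For even $v$ put
\[
c(v)=\frac{c_0}{2k^2}\Big(1-\frac{|v|}{k^2}\Big)_+.
\]
If $c(z)$ or $c(z-k)$ is nonzero, then $|z|\le2k^2$. Hence, for all $z\in V$,
\begin{equation}\label{eq:taper}
c(z),\,c(z-k)\le b(z)/2,\qquad k|c(z)-c(z-k)|\le b(z)/2.
\end{equation}
Also $\sum_vc(v)=c_0/4$.

Take $X^0\sim\pi_0$ independent of $u$. To pass from $X^{j-1}$ to $X^j$, change coordinate $j$ as follows, using fresh randomness. Its current value is $x=X^0_j$. Let $p$ be $p_j$ evaluated at the other coordinates of $X^{j-1}$, and let $p_*=\min_vp(v)/b(v)$.
\begin{enumerate}
\item Move from $x$ to $z$ with probability $R_p(x,z)=p(z)P(z,x)/(pP)(x)$.
\item If $u_j=1$, move on to $z+k$ with probability $2p_*c(z)/p(z)$. If $u_j=-1$, move on to $z-k$ with probability $2p_*c(z-k)/p(z)$.
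\end{enumerate}
These are probabilities by \eqref{eq:taper}, since $p_*/p(z)\le1/b(z)$. The first move takes $pP$ to $p$. Averaged over $u_j$, the second move sends mass $p_*c(z)$ from $z$ to $z+k$ and the same mass back, so it preserves $p$. By induction $X^j\sim\pi_j$.

Given $X^0,\dots,X^{j-1}$ and $u$, the mean increment at step $j$ is $\Phi_p(x)+u_j\Gamma_p(x)$, where
\begin{align*}
\Phi_p(x)&=\sum_{z:\,p(z)>0}R_p(x,z)\Big(z-x+\frac{kp_*(c(z)-c(z-k))}{p(z)}\Big),\\
\Gamma_p(x)&=\sum_{z:\,p(z)>0}R_p(x,z)\,\frac{kp_*(c(z)+c(z-k))}{p(z)}.
\end{align*}
By \eqref{eq:taper}, $|\Phi_p|\le5/2$ and $0\le\Gamma_p\le k$. Both functions are Lipschitz in $p$ near $b$, because $b$ is positive on the finite set $V$. Therefore, wherever they are defined,
\begin{equation}\label{eq:lip}
|\Phi_p(x)-\Phi_b(x)|+|\Gamma_p(x)-\Gamma_b(x)|=O_k(|p-b|_1).
\end{equation}

\emph{The map.} Define $Y(u)=\frac15(\E[X^n\mid u]-\E X^n)$. Since $X^n\in L\conv A$, we have $\nm Y\le L\diam A$. Coordinate $j$ changes only at step $j$, and $X^0$ is independent of $u$. Thus $Y_j=d_j+\alpha_ju_j$ with
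\[
5d_j=\E[\Phi_{p_j}(X^0_j)\mid u]-\E\Phi_{p_j}(X^0_j),\qquad5\alpha_j=\E[\Gamma_{p_j}(X^0_j)\mid u].
\]
These functions depend only on $u_{<j}$, and they satisfy $|d_j|\le1$ and $\alpha_j\ge0$. Since $R_b=P$ preserves $b$,
\[
\lambda:=\frac15\sum_xb(x)\Gamma_b(x)=\frac{2k}5\sum_vc(v)=\frac{c_0k}{10},
\]
which is at least $\Lambda$ for large $k$.

The variables $\Phi_b(X^0_j)$ and $\Gamma_b(X^0_j)$ are independent of $u$. The law of $X^0_j$ is $\E[p_jP]$, which is within $\E|p_j-b|_1$ of $b$ in $\ell^1$. Together with \eqref{eq:lip}, this gives
\[
\E\big[d_j(u)^2+(\alpha_j(u)-\lambda)^2\big]=O_k\big(\E|p_j-b|_1^2\big).
\]
Now sum over $j$ and use \eqref{eq:flat}.
\end{proof}

\section{Proving Theorem~\ref{thm:main}}

\subsection{Anderson's inequality for signs}
We prove a more precise statement, which also allows a small shift of the center.

\begin{proposition}\label{prop:main}
For every $\eta\in(0,1)$ there is $C\ge1$ with the following property. Let $m>0$, and let $A\subset Q$ satisfy $\mu(A)\ge e^{-m}$ and $\diam A\le2t$. If $|h|_\infty\le1/C$ and $|h|_2^2\le m/C$, then
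\[
\PP\big(\nm{\eps-h}\le(1+\eta)t+C\Delta(Cm,m/C)+2D\big)\ge e^{-(1+\eta)m}.
\]
\end{proposition}
\begin{proof}
We choose $\theta\in(0,1/10)$ small in terms of $\eta$, then $\delta\in(0,1/2)$ small in terms of $\theta$, and finally $C$ large. Write $\Delta=\Delta(Cm,m/C)$.

\emph{Assembling the map.} Let $Y^{(1)}$ be the map of Lemma~\ref{lem:first}, with its functions $\beta_j$. Let $Y^{(2)}$ be the map of Lemma~\ref{lem:wide} for $A$ and $\Lambda=10$, with absolute constants $\lambda_2$ and $C_2$. Put
\[
\ell_j=\E\big[(\beta_j(u)/\theta)^2+(\alpha^{(2)}_j(u)-\lambda_2)^2\big],\qquad S=\{j:\ell_j>\delta\}.
\]
Then $\sum_j\ell_j\le(2\theta^{-2}+C_2)m$, and so
\[
|S|\le N:=(2\theta^{-2}+C_2)m/\delta\le Cm.
\]
Choose a subset of $\{-1,1\}^S$ of density at least $e^{-m/C}$ and diameter at most $\Delta$. Apply Lemma~\ref{lem:wide} to it with $\Lambda=1+3/\theta$. This gives a map $Y^{(3)}$, with constants $\lambda_3$ and $C_3$ depending only on $\theta$. Extend it by $Y^{(3)}_j=0$ for $j\notin S$, and define
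\[
Y=(1-3\theta)Y^{(1)}+\theta Y^{(2)}+\theta Y^{(3)}+h.
\]
The constant map $h/\theta$ is triangular once $C\ge1/\theta$. Hence $Y$ is a convex combination of four triangular maps, and
\begin{equation}\label{eq:range}
\nm{Y-h}\le(1+2C_2\theta)t+C_3\Delta.
\end{equation}
By convexity of $I$ and the bound $I(b)\le b^2$, its coefficients satisfy
\begin{equation}\label{eq:cost}
\sum_j\E I(d_j(u))\le m+\theta C_2m+\frac{C_3m}C+\frac{|h|_2^2}\theta\le(1+O(\theta))m.
\end{equation}

\emph{Choosing the inputs.} Suppose that $\xi_{<j}$ and $a_{<j}$ have been chosen. Let $\xi_j$ be a sign with conditional mean $d_j(a)$. Call $j$ \emph{good} if $\alpha_j(a)\ge(1+\theta)(1+|d_j(a)|)$, and set
\[
a_j=\frac{\xi_j-d_j(a)}{\alpha_j(a)}\quad\text{if $j$ is good},\qquad a_j=0\quad\text{otherwise}.
\]
The $a_j$ are martingale differences bounded by $1/(1+\theta)$. We have $Y_j(a)=\xi_j$ if $j$ is good, and $Y_j(a)=d_j(a)\in[-1,1]$ otherwise. By the chain rule, Lemma~\ref{lem:mart}(i) and \eqref{eq:cost},
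\[
\KL(\xi\,|\,\mu)=\sum_j\E I(d_j(a))\le(1+O(\theta))m.
\]

\emph{Coordinates that are not good.} Let $q_j$ be the probability that $j$ is not good. First let $j\notin S$. If $\beta_j(a)\le\theta$ and $\alpha^{(2)}_j(a)\ge9$, then $|d_j(a)|\le3\theta$ and
\[
\alpha_j(a)\ge(1-3\theta)(1-\theta)+9\theta\ge(1+\theta)(1+3\theta),
\]
so $j$ is good. Lemma~\ref{lem:mart}(ii) therefore gives $q_j\le2\ell_j^{1+\theta}$. Since $\psi(2\ell^{1+\theta})/\ell\to0$ as $\ell\to0$, a small enough $\delta$ ensures that $\sum_{j\notin S}\psi(q_j)\le\theta m$.

Now let $j\in S$. If $\alpha^{(3)}_j(a)\ge3/\theta$, then $\alpha_j(a)\ge3$ and $j$ is good. Chebyshev's inequality and Lemma~\ref{lem:mart}(i) give $\sum_{j\in S}q_j\le C_3m/C$. The ratio $N/m$ does not depend on $m$ or $C$, so by concavity, for large $C$,
\[
\sum_{j\in S}\psi(q_j)\le N\psi\Big(\frac{C_3m}{CN}\Big)\le\theta m.
\]

\emph{Rounding.} Apply Lemma~\ref{lem:round}, with $R=2$ and after a translation by $(1,\dots,1)$, to the point $Y(a)\in[-1,1]^n$. We obtain a random vertex $y\in Q$ with $\nm{y-Y(a)}\le2D$, and $y_j=\xi_j$ for all good $j$. Hence
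\[
H(\xi)\le H(y)+\sum_jH(\xi_jy_j)\le H(y)+2\sum_j\psi(q_j)\le H(y)+4\theta m.
\]
Thus $\KL(y\,|\,\mu)\le(1+O(\theta))m\le(1+\eta)m$. By \eqref{eq:range}, $y$ always lies in the required ball.
\end{proof}

To deduce \eqref{eq:anderson}, take $A=\{x\in Q:\nm{x-z}\le t\}$, which we may assume is nonempty. Apply Proposition~\ref{prop:main} with $h=0$, bound $\Delta$ by Lemma~\ref{lem:delta}, and let $m\downarrow-\log\mu(A)$. Combining \eqref{eq:anderson} with \eqref{eq:half} gives \eqref{eq:lower}.

\subsection{From vertices to volume}
The remaining inequality uses the first map again, now with continuous outputs.

\begin{proof}[Proof of \eqref{eq:upper}]
Take $A$ as above, $m>-\log\mu(A)$, and $Y$ from Lemma~\ref{lem:first}. Choose $\theta\in(0,1/20)$ small in terms of $\eta$, then $\delta\in(0,1)$ small, and then $R\ge2$ large. Put
\[
r=1-4\theta,\qquad\ell_j=\E(\beta_j(u)/\theta)^2,\qquad S=\{j:\ell_j>\delta\}.
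\]
We construct $\xi\in[-r,r]^n$ and $a$ coordinate by coordinate. Call $j$ good if $j\notin S$ and $\beta_j(a)\le\theta$. In that case $d=d_j(a)$ has modulus at most $\theta$. We draw $\xi_j$ from the density $(1+3dx/r^2)/(2r)$ on $[-r,r]$, which has mean $d$ and second moment $r^2/3$, and we set $a_j=(\xi_j-d)/\alpha_j(a)$. If $j$ is not good, we draw $\xi_j$ uniformly and set $a_j=0$.

The $a_j$ are martingale differences with
\[
|a_j|\le\frac{r+\theta}{1-\theta}\le\frac1{1+\theta},
\]
and their conditional variances are at most $\sigma^2=r^2/(3(1-\theta)^2)$. By Taylor's theorem, the tilted density has relative entropy at most $(1+O(\theta))3d^2/(2r^2)$ with respect to the uniform one. Let $\nu$ be the law of $rU$. Lemma~\ref{lem:mart}(iii) and the bound $\sum_j\E d_j(u)^2\le2m$ give
\[
\KL(\xi\,|\,\nu)\le(1+O(\theta))\frac3{2r^2}\cdot\sigma^2\cdot2m=(1+O(\theta))m.
\]

The vector $\xi-Y(a)$ vanishes at good coordinates and has all entries in $[-2,2]$. Round it to $y\in R\Z^n$ by Lemma~\ref{lem:round}, so that $\nm{\xi-y}\le t+RD$. We have $\PP(y_j\ne0)\le2/R$ for all $j$. For $j\notin S$, Lemma~\ref{lem:mart}(ii) also gives $\PP(y_j\ne0)\le\ell_j^{1+\theta}$. Since $\sum_j\ell_j\le2m/\theta^2$, our choice of $\delta$ and $R$ yields
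\[
H(y)\le2\sum_{j\notin S}\psi(\ell_j^{1+\theta})+2|S|\psi(2/R)\le\theta m.
\]
Conditioning on $y$ raises $\KL(\xi\,|\,\nu)$ by at most $H(y)$ on average. So some value $y_0$ satisfies
\[
\PP(\nm{rU-y_0}\le t+RD)\ge e^{-(1+O(\theta))m}.
\]
Anderson's inequality for $U$ lets us replace $y_0$ by $0$. Dividing by $r$ and letting $m\downarrow-\log\mu(A)$ proves \eqref{eq:upper}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
We may assume $\eta\le1/4$. The first claim follows from \eqref{eq:kanter} and \eqref{eq:lower}, because $(1+\eta)8t/5\le2t$. For the seminorm $|\mathsf Ax|_\infty$, \cite[Theorem~1.1]{GFL} gives $D\le3\sqrt{2\pi}<8$. By the Gaussian correlation inequality \cite{Roy}, the Gaussian measure of an intersection of symmetric convex sets is at least the product of their measures. Applying this to the slabs defined by the rows gives the second claim.
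\end{proof}

\section{The invariance principle}
In this section we assume the hypotheses of Theorem~\ref{thm:inv} and rescale so that $t=1$. Let $K=\{x:\nm x\le1\}$ and $\nm w_*=\sup_{x\in K}\langle w,x\rangle\in[0,\infty]$. Write $\mathcal N(T,K)$ for the least number of translates of $K$ that cover $T$.

\subsection{Covering estimates}

\begin{lemma}\label{lem:cover}
For fixed $R,\theta>0$ we have $\log\mathcal N(RmB_1,\theta K)=o(m)$. Also $\log\mathcal N(\sqrt mB_2,K)\le3m$.
\end{lemma}
\begin{proof}
Round $x\in RmB_1$ to $y\in(\theta/D)\Z^n$ by Lemma~\ref{lem:round}. No coordinate changes sign, so $\E|y|_1=|x|_1$. Hence $x$ is within distance $\theta$ of a lattice point in $RmB_1$. With $k=RmD/\theta$, there are at most $(2e(1+n/k))^k$ such points. This is $e^{o(m)}$ because $(k/m)\log(2+n/m)\to0$.

For the second bound, recall the Gaussian shift inequality: for symmetric $T$,
\begin{equation}\label{eq:shift}
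\PP(g\in h+T)\ge e^{-|h|_2^2/2}\,\PP(g\in T).
\end{equation}
If points $x_i\in\sqrt mB_2$ are more than $1$ apart in $\nm\cdot$, then the sets $2x_i+K$ are disjoint and have Gaussian measure at least $e^{-3m}$. A maximal such family gives the covering.
\end{proof}

It suffices to prove Theorem~\ref{thm:inv} along some subsequence of any given subsequence. By a diagonal argument we may thus assume that $m^{-1}\log\mathcal N(r\sqrt mB_2,K)$ converges for every rational $r\in(0,1]$. Let $e_0\in[0,3]$ be the infimum of these limits, which is approached as $r\to0$. The factor $e^{e_0m}$ will be gained in the first step of the next proof and spent in the last.

\subsection{Comparing the most likely balls}

\begin{proposition}\label{prop:transfer}
Fix $\theta\in(0,1/100)$ and $\lambda\in[1/2,1]$, and let $(\zeta,\xi)$ be either $(\eps,g)$ or $(g,\eps)$. For all large $n$, if $p:=\PP(\nm\zeta\le\lambda)\ge e^{-2m}$, then
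\[
\sup_z\PP(\nm{\xi-z}\le\lambda+4\theta)\ge pe^{-8\theta m}.
\]
\end{proposition}
\begin{proof}
Put $\lambda'=\lambda+\theta$. Fix $T\ge6/\theta$ so large that eventually
\begin{equation}\label{eq:T}
\log\mathcal N\big((6/T)\sqrt mB_2,\theta K\big)\le(e_0+\theta)m.
\end{equation}

\emph{Step 1: thickening the ball.} We claim that for each fixed $r>0$, eventually
\begin{equation}\label{eq:thick}
\PP\big(\zeta\in\lambda'K+r\sqrt mB_2\big)\ge p_1:=pe^{(e_0-2\theta)m}.
\end{equation}
Let $C$ be the constant of Proposition~\ref{prop:main} for $\eta=\theta/6$. We may assume $r^2\le\theta/(2C)$. The ball $r\sqrt mB_2$ contains at least $e^{(e_0-o(1))m}$ points that are more than $6$ apart in $\nm\cdot$. In each of them, replace by zero the coordinates of modulus greater than $1/C$. The removed parts lie in $Cr^2mB_1$. By Lemma~\ref{lem:cover}, for at least $e^{(e_0-\theta)m}$ of the points the removed parts lie in one translate of $K$. The corresponding truncated points $h$ are more than $4$ apart, so the sets $h+\lambda'K$ are disjoint.

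Each of these sets contains $\zeta$ with probability at least $pe^{-\theta m}$. For $\zeta=g$ this follows from \eqref{eq:shift}. For $\zeta=\eps$, apply Proposition~\ref{prop:main} to $A=Q\cap\lambda K$, with $m'=\log(1/p)+\theta m/2\le3m$ in place of $m$. Its hypotheses hold because $|h|_\infty\le1/C$ and $|h|_2^2\le m'/C$. By Lemma~\ref{lem:delta} and $D\to0$, the resulting radius is eventually at most $\lambda'$. This proves \eqref{eq:thick}.

\emph{Step 2: a smooth penalty.} For $s>0$ let
\[
Z_s(x)=\sup\{\langle w,x\rangle:\nm w_*\le2Tm,\ |w|_2\le2s\sqrt m\}.
\]
By Gaussian concentration, the expected Euclidean distance from $g$ to $\kappa K$ is at most $\sqrt{2\varphi(\kappa)}$. Hence
\begin{equation}\label{eq:width}
\sqrt{2/\pi}\,\E Z_s(\eps)\le\E Z_s(g)\le2T\kappa m+2s\sqrt{2m\varphi(\kappa)}.
\end{equation}
Take $\kappa=1/(16T)$. Since $\varphi(\kappa)=O_\kappa(m)$, we have $\E Z_s(\xi)\le m/2$ for all small fixed $s$. The function $Z_s$ is convex and $2s\sqrt m$-Lipschitz. By concentration, we can fix $s$ so small that eventually
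\begin{equation}\label{eq:Z}
\PP(Z_s(\xi)>m)\le e^{-5m}.
\end{equation}

By \eqref{eq:width} with $T$ in place of $s$, the set $W_0=\{w:\nm w_*\le Tm,\ |w|_2\le T\sqrt m\}$ has Gaussian width at most a constant times $m$. Sudakov's minoration gives a constant $\beta\ge1$ such that $W_0$ is eventually covered by at most $e^{\theta\beta m}-1$ closed Euclidean balls of radius $s\sqrt m$.

Now let $\delta\le1/(3\beta)$ be a small positive constant, and define
\[
W=W_0\cap\delta B_\infty,\qquad V(x)=\sup_{w\in W}\big(\langle w,x\rangle-\lambda'\nm w_*\big).
\]
For each covering ball that meets $W$, pick a point of the intersection at which $\nm w_*$ is least. Let $W'$ consist of these points and $0$, and put
\[
G(x)=\frac1\beta\log\sum_{w\in W'}\exp\big(\beta(\langle w,x\rangle-\lambda'\nm w_*)\big).
\]
By construction,
\begin{equation}\label{eq:soft}
0\le G\le V+\theta m,\qquad V\le G+Z_s.
\end{equation}

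\emph{Step 3: interpolation.} For $\tau\in[0,1]$, let $X$ have independent coordinates, each a Gaussian with probability $\tau$ and a uniform sign otherwise. Put $J(\tau)=\E e^{-G(X)}$. Let $\langle\cdot\rangle_x$ denote the average over $W'$ with weights proportional to the summands in $G(x)$.

Freeze all coordinates except the $j$th, and regard $f=e^{-G}$ and $k=e^{-G}\langle w_j^2\rangle_x$ as functions of that coordinate. The first three derivatives of $G$ are the mean of $w_j$, its variance times $\beta$, and its third cumulant times $\beta^2$. Since $|w_j|\le\delta\le1/(3\beta)$,
\[
|f'''(y)|=O(\beta^2\delta\,k(y)),\qquad e^{-|y|}k(0)\le k(y)\le e^{|y|}k(0).
\]
The first two moments of $g_j$ and $\eps_j$ agree, so Taylor's theorem gives
\[
|\E f(g_j)-\E f(\eps_j)|=O(\beta^2\delta\,k(0))=O(\beta^2\delta\,\E k(X_j)).
\]
The derivative $J'(\tau)$ is the sum over $j$ of these differences, averaged over the frozen coordinates. As $\sum_j\langle w_j^2\rangle_x\le T^2m$, we get $|J'(\tau)|=O(\beta^2\delta T^2m)J(\tau)$. Choose $\delta$ so that $|\log J(1)-\log J(0)|\le\theta m$.

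\emph{Step 4: returning to a ball.} Use \eqref{eq:thick} with $r=\theta/T$. On that event $V(\zeta)\le\theta m$. By \eqref{eq:soft} and Step~3,
\[
\E e^{-G(\xi)}\ge e^{-\theta m}\,\E e^{-G(\zeta)}\ge p_1e^{-3\theta m}.
\]
Since $G\ge0$, we get $\PP(G(\xi)\le5m)\ge p_1e^{-3\theta m}-e^{-5m}$. Note that $p_1\ge e^{-3m}$. By \eqref{eq:Z} and \eqref{eq:soft}, for large $n$,
\begin{equation}\label{eq:V}
\PP(V(\xi)\le6m)\ge p_1e^{-4\theta m}.
\end{equation}
Suppose that $V(x)\le6m$. Rescaling any $w$ with $\nm w_*<\infty$ into $W$ shows that
\[
\langle w,x\rangle\le\lambda'\nm w_*+6m\Big(\frac{\nm w_*}{Tm}+\frac{|w|_2}{T\sqrt m}+\frac{|w|_\infty}\delta\Big).
\]
The right side is the support function of the closed convex set
\[
(\lambda'+6/T)K+(6/T)\sqrt mB_2+(6m/\delta)B_1,
\]
which therefore contains $x$. By \eqref{eq:T} and Lemma~\ref{lem:cover}, this set is covered by $e^{(e_0+2\theta)m}$ translates of $(\lambda+4\theta)K$. The proposition follows from \eqref{eq:V} and the pigeonhole principle.
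\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:inv}}
Gaussian measure is log-concave, so $\varphi$ is convex and nonincreasing. Since $\varphi(1/2)/m$ is bounded, there is a constant $C'$ with $|\varphi(1+x)-m|\le C'|x|m$ for $|x|\le1/2$. Fix a small $\theta>0$.

For the upper bound, apply Proposition~\ref{prop:transfer} with $\zeta=\eps$ and $\lambda=1$, followed by Anderson's inequality for $g$. This gives
\[
\PP(\nm\eps\le1)\le\max\big\{e^{-2m},\,e^{-\varphi(1+4\theta)+8\theta m}\big\}.
\]
For the lower bound, apply the proposition with $\zeta=g$ and $\lambda=1-6\theta$. Then use \eqref{eq:anderson} with $\eta=\theta$. Since $(1+\theta)(1-2\theta)+C_\theta D\le1$ for large $n$,
\[
\PP(\nm\eps\le1)\ge\exp\big(-(1+\theta)(\varphi(1-6\theta)+8\theta m)\big).
\]
Letting $n\to\infty$ and then $\theta\to0$ proves the theorem. \qed

\section{Counting bounded Littlewood polynomials}

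\subsection{A reduction to the interval $[0,1]$}
Write $f_n(x)=E(x^2)+xO(x^2)$. Here $E$ and $O$ are independent random Littlewood polynomials, each with $n/2+O(1)$ coefficients. Taking maxima over $y\in[0,1]$, we have
\[
\max\big\{\max|E(y)|,\ \max|yO(y)|\big\}\le\nm{f_n}_\infty\le\max|E(y)|+\max|O(y)|.
\]
Let $P_N(y)=\sum_{0\le k<N}\eps_ky^k$, let $c_*=2/(3\pi^2)$, and put $L=\log(\sqrt N/M)$. Theorem~\ref{thm:poly} follows once we show, for $5/2\le M=o(\sqrt N)$, that
\begin{align}
\PP(\max|yP_N(y)|\le M)&\le\exp(-(c_*-o(1))L^3),\label{eq:polyup}\\
\PP(\max|P_N(y)|\le M)&\ge\exp(-(c_*+o(1))L^3).\label{eq:polylow}
\end{align}

\subsection{The upper bound}
We follow the coupling argument of \cite[Section~3]{LS}, keeping the exponential tail. Let $S_s$ be the sum of the first $\lfloor s\rfloor$ signs. By \cite[Theorem~1]{KMT} there is a coupling with a Brownian motion such that
\[
\PP\Big(\max_{k\le N}|S_k-B_k|>C\log N+x\Big)\le Ce^{-cx}\qquad(x>0).
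\]
Let $M'=\max\{M,\log^4N\}$. Adding the Brownian oscillations on unit intervals, we get $\sup_{s\le N}|S_s-B_s|\le M'$ outside an event of probability $e^{-\Omega(\log^4N)}$.

For $y=e^{-\tau}$ we have $yP_N(y)=\int_0^Ne^{-s\tau}\,dS_s$. By integration by parts, this differs from $\int_0^Ne^{-s\tau}\,dB_s$ by at most $\sup_{s\le N}|S_s-B_s|$. Brownian scaling now bounds the left side of \eqref{eq:polyup} by
\[
F(2M'/\sqrt N)+e^{-\Omega(\log^4N)}.
\]
Since $\log(\sqrt N/(2M'))\sim L$ and $L\le\log N$, the estimate \eqref{eq:LS} proves \eqref{eq:polyup}.

\subsection{The lower bound}
Give $\R^N$ the norm $\nm x=\max_{y\in[0,1]}|\sum_{k<N}x_ky^k|$. Alternating signs on any set of exponents show that $D\le1$. We need a Gaussian estimate and a bound for $\Delta$.

\begin{lemma}\label{lem:gausspoly}
For $r\ge1/40$ we have $\PP(\nm g\le2r)\ge cF(r/\sqrt N)$, where $c>0$ is absolute.
\end{lemma}
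\begin{proof}
Realize $g_k=B_{k+1}-B_k$. Then
\[
\E\Big[\int_0^Ne^{-s\tau}\,dB_s\Bigm|g\Big]=\frac{1-e^{-\tau}}\tau\sum_{k<N}g_ke^{-k\tau},
\]
and the remainder is a Gaussian process independent of $g$. The prefactor exceeds $1/2$ for $\tau\le1$. By Anderson's inequality, with probability at least $F(r/\sqrt N)$ we have $|\sum_kg_ky^k|\le2r$ on $[1/e,1]$.

The same bound holds on $[0,1/e]$ whenever $|g_k|\le2^{k-1}r$ for all $k$. This event has probability bounded below by an absolute constant. The Gaussian correlation inequality combines the two events.
\end{proof}

\begin{lemma}\label{lem:polydelta}
For every fixed $c>0$ we have $\Delta(\log^4N,c\log^3N)\to0$.
\end{lemma}
\begin{proof}
Put $R=\log^4N$ and $J=\lceil2\log_2R\rceil$, and let $S$ be a set of at most $R$ exponents. Let $S_i=S\cap[2^i,2^{i+1})$. For $k\in S_i$ write $k=2^i(3/2+x_k)$, so that $|x_k|\le1/2$. With $y=e^{-\tau}$ and $\sigma=2^i\tau$,
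\[
y^k=\sum_{l\ge0}\frac{e^{-3\sigma/2}(-\sigma)^l}{l!}\,x_k^l,
\]
and each coefficient of $x_k^l$ has modulus at most $1$. Thus any $w\in[-2,2]^S$ that vanishes at the exponent $0$ satisfies
\begin{equation}\label{eq:moments}
\nm w\le\sum_i\sum_{l<J}\Big|\sum_{k\in S_i}w_kx_k^l\Big|+4R2^{-J}.
\end{equation}

Classify each $\chi\in\{-1,1\}^S$ by its sign at the exponent $0$, if $0\in S$, and by the sums $\sum_{k\in S_i}\chi_kx_k^l$, $l<J$, each recorded to precision $R^{-2}$. The number of classes is at most
\[
\exp\big(O(J\log N\log R)\big)=\exp(o(\log^3N)).
\]
By \eqref{eq:moments}, each class has diameter $O(JR^{-2}\log N+R^{-1})=o(1)$. The largest class has the required density.
\end{proof}

\begin{proof}[Proof of \eqref{eq:polylow}]
Fix $\eta\in(0,1)$ and put $r=M/100$. By Lemma~\ref{lem:gausspoly}, \eqref{eq:kanter}, \eqref{eq:half} and \eqref{eq:LS}, some ball of radius $4r$ contains $\eps$ with probability at least $e^{-m}$, where $m=(c_*+o(1))L^3$. Proposition~\ref{prop:main} gives
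\[
\PP\big(\nm\eps\le8r+2+C\Delta(Cm,m/C)\big)\ge e^{-(1+\eta)m}.
\]
Since $M\ge5/2$, we have $8r+2\le0.88M$. It remains to check that $\Delta(Cm,m/C)=o(M)$. If $M\ge\log N$, this follows from Lemma~\ref{lem:delta}. If $M<\log N$, then $m\asymp\log^3N$ and it follows from Lemma~\ref{lem:polydelta}. As $\eta$ is arbitrary, this proves \eqref{eq:polylow}, and hence Theorem~\ref{thm:poly}.
\end{proof}

\end{document}
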